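# Thresholds for Envy-Freeness with Variable Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

We study when envy-free outcomes exist if $n$ agents are to be split into $k$ groups of prescribed sizes and $m$ indivisible goods are to be divided among the groups. The number $k$ is fixed, and utilities are additive and drawn independently from a non-atomic distribution. For equal groups and $m$ not divisible by $k$, earlier work left a gap between non-existence for $m=o(\sqrt n)$ and existence for $m=\Omega(n\log n)$. We close this gap. For *arbitrary* group sizes, $m\ge C\sqrt n$ goods suffice with high probability, and an envy-free outcome can then be found in polynomial time. This order is optimal for almost all group sizes. For equal groups, we further show that the transition is sharp. If $k$ divides $m$, it occurs within a window of constant width around $\frac{k-1}{2}\log_k(n\ln n)$. Otherwise it occurs at $\Theta(\sqrt n)$, and for two groups we identify the leading constant.

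## 1 Introduction

An organization that forms project teams and equips them makes two decisions: who works together, and which team receives which resources. Members of a team share its resources but may disagree about their value. If the teams are fixed in advance, such disagreement severely limits fairness. If the teams are chosen together with the allocation, much more is possible.

Kyropoulou, Suksompong, and Voudouris (2020) formalized the latter situation as the *variable-group* model. With a divisible resource, this model always admits an envy-free outcome (Segal-Halevi and Suksompong 2021). With indivisible goods, Gölz, Igarashi, Manurangsi, and Suksompong (2026) proved that envy-freeness up to one good is always attainable.

Since exact envy-freeness can fail, Gölz et al. also examined random utilities and $k$ groups of equal size. They found that $\Theta(\log n)$ goods are needed when $k\mid m$. When $k\nmid m$, they ruled out envy-freeness for $m=o(\sqrt n)$, whereas existence was known only for $m=\Omega(n\log n)$ (Manurangsi and Suksompong 2017). They asked for this gap to be closed and for the analysis to be extended to unequal groups. We address both questions.

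### 1.1 Our Results

In Section 3, we show that $m\ge C\sqrt n$ goods suffice for every choice of group sizes, including groups with a single member (Theorem 1). The result needs no divisibility or density assumption and comes with a polynomial-time algorithm. Conversely, $o(\sqrt n)$ goods are too few for almost all group sizes (Theorem 2).

The order $\sqrt n$ has a simple explanation. The average utility of a good over all agents fluctuates by about $1/\sqrt n$. A bundle that contains $\Theta(\sqrt n)$ unusually popular goods can therefore compete with a bundle that has one more good.

In Section 4, we prove that the transition is sharp for equal groups.

- If $k\mid m$, we locate it up to an additive constant (Theorem 3). Previously, non-existence was known for $m\le\frac14\ln n$, and existence with probability $1-\beta$ for $m\ge C_{k,\beta,\mathcal D}\ln n$.
- If $k\nmid m$, there is a sharp threshold of order $\sqrt n$ (Theorem 4). For $k=2$, its constant is given by the ground-state energy of a spin glass (Theorem 5). For $k\ge3$, we do not determine the constant, nor do we prove that it converges.

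### 1.2 Further Related Work

Dickerson et al. (2014) initiated the asymptotic study of envy-freeness, and Manurangsi and Suksompong (2020, 2021) showed that divisibility matters for individual agents. We take from Gölz et al. the idea of applying the second moment method to nearly independent allocations; Manurangsi (2026) recently used it for non-additive utilities.

Several other ingredients have precedents. Comparing a random optimization problem to a spin glass by a Lindeberg argument follows Chatterjee (2005) and Dembo, Montanari, and Sen (2017). Correcting a discrepancy in rounds is in the spirit of Kim and Roche (1998). Lemma 7 uses the Gaussian case of Wang's (1997) Harnack inequality and a symmetry argument like that of Dembo, Kagan, and Shepp (2001).

## 2 Preliminaries

Fix $k\ge2$ and a non-atomic distribution $\mathcal D$ on $[0,1]$ with mean $\mu$ and variance $\sigma^2$. Agent $a\in[n]$ has utility $u_a(g)$ for good $g\in[m]$. These utilities are independent draws from $\mathcal D$ and extend additively to bundles. The group sizes $\mathbf n=(n_1,\dots,n_k)$ are positive integers with sum $n$. We assume that $n_k$ is the largest and write $q_i=n_i/n$.

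An *allocation* $A=(A_1,\dots,A_k)$ is a partition of the goods. It is *balanced* if its bundles have equal size, and a *relabeling* of $A$ permutes its bundles. An *outcome* consists of an allocation and a partition of the agents into groups of sizes $\mathbf n$. It is *envy-free* if no agent prefers another group's bundle to that of her own group.

Almost surely, each agent $a$ has a unique favorite bundle $i_a^*(A)$ in every allocation. The *demand* $\mathbf d(A)\in\mathbb Z^k$ counts the agents with each favorite, and $\mathcal E_A$ is the event $\mathbf d(A)=\mathbf n$. Thus, an envy-free outcome exists exactly when some $\mathcal E_A$ occurs. Let $p_i^A=\Pr[i_a^*(A)=i]$. By Hoeffding's inequality,
$$p_i^A\le\exp\big(-2\mu^2(|A_j|-|A_i|)^2/m\big)\quad\text{whenever }|A_j|\ge|A_i|.\tag{1}$$

"With high probability" (w.h.p.) means with probability tending to $1$ as $n\to\infty$. Implied constants may depend on $k$, $\mathcal D$, and any parameter declared fixed. We use the following results, which are Lemmas 4, 9, 11, and 12 of Gölz et al.

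**Lemma 1 (Gölz et al. 2026).** *Suppose that all groups have equal size.*

- *(a) $\Pr[\mathcal E_A]=\Theta(n^{-(k-1)/2})$ for balanced $A$.*
- *(b) For every $\gamma>0$ there is $\delta>0$ such that the following holds for large $m$. If $A,A'$ are balanced and all $|A_i\cap A'_j|$ lie within $(1\pm\delta)m/k^2$, then all probabilities $\Pr[i_a^*(A)=i,\ i_a^*(A')=j]$ lie within $\gamma$ of $1/k^2$.*
- *(c) If $A$ is not balanced, then $\min_i p_i^A\le 1/k-\Omega(m^{-1/2})$ and $\Pr[\mathcal E_A]\le\sqrt k\,e^{-\Omega(n/m)}$.*

Part (c) is stated there for $k\nmid m$, but its proof uses only that $A$ is not balanced. By a union bound, there is $c>0$ such that equal groups w.h.p. have no envy-free outcome when $k\nmid m$ and $m\le c\sqrt n$.

Besides standard concentration inequalities, we need three classical facts.

- **Strong approximation** (Komlós, Major, and Tusnády 1975, 1976). A sum $S$ of $r$ draws from $\mathcal D$ can be coupled with $Z\sim\mathcal N(r\mu,r\sigma^2)$ so that $\Pr[|S-Z|>C\ln r+x]\le Ce^{-x/C}$ for all $x>0$, where $C$ depends only on $\mathcal D$.
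- **Esseen's expansion** (Feller 1971, Sec. XVI.4). The standardized sum of $r$ independent copies of a bounded non-atomic variable with skewness $\kappa_3$ has distribution function $\Phi(x)+\kappa_3(1-x^2)\Phi'(x)/(6\sqrt r)+o(r^{-1/2})$, uniformly in $x$. Hence the unstandardized sum hits any interval of fixed length within $O(\sqrt r)$ of its mean with probability $\Omega(r^{-1/2})$.
- **The van der Waerden bound** (Gurvits 2008). Every non-negative $n\times n$ matrix $B$ satisfies $\operatorname{per}B\ge\frac{n!}{n^n}\inf_{x>0}\prod_a(Bx)_a/\prod_jx_j$.

Let $Q$ be the quantile function of $\mathcal D$. The distribution function of $\mathcal D$ is uniformly continuous, so there is $\Delta\in(0,1]$ with $Q(v+\frac12)-Q(v)\ge\Delta$ for all $v\in(0,\frac12)$.

The *maximal correlation* of a pair $(X,X')$ is the supremum of $\mathbb E[f(X)f'(X')]$ over functions with mean zero and variance one. It is at most $\delta$ if the joint law is entrywise at least $1-\delta$ times the product of the marginals.

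Proofs omitted from the main text appear in the appendix.

## 3 Envy-Freeness: Arbitrary Group Sizes

This section establishes the following two theorems.

**Theorem 1.** *There is a constant $C=C_{k,\mathcal D}$ such that, for all group sizes and all $m\ge C\sqrt n$, w.h.p. an envy-free outcome exists. Moreover, a randomized polynomial-time algorithm finds one w.h.p.*

**Theorem 2.** *If $m=o(\sqrt n)$, then for all but an $o(1)$ fraction of the size vectors $\mathbf n$, w.h.p. no envy-free outcome exists.*

To prove Theorem 1, we first allocate some goods so that the conditional expectation of the demand is close to $\mathbf n$. We then use the remaining goods to hit $\mathbf n$ exactly. We begin with the second step.

### 3.1 Completing a Partial Allocation

Suppose that some goods are already allocated and their utilities are fixed. Let $y_a\in\mathbb R^k$ list agent $a$'s values for the partial bundles. The other $k\ell$ goods are *fresh*, meaning that their utilities are still independent draws from $\mathcal D$.

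A *completion* gives $s_i$ fresh goods to bundle $i$, where $\mathbf s$ is a given vector with sum $k\ell$ and $|s_i-\ell|\le\sqrt\ell\ln\ell$. The probability $p_{ai}$ that agent $a$ ends up with favorite $i$ is the same for all completions. For $i<k$, define
$$e_i=\sum_ap_{ai}-n_i,\qquad w_i=\sum_ap_{ai}p_{ak}.$$

**Lemma 2.** *Suppose that $\ell\ge n^{1/3}$ and that, for all $i<k$,*
$$w_i\ge n^{-1/(10k)}n_i,\qquad|e_i|\le w_i,\qquad e_i^2\le w_i\sqrt{\ln n}.\tag{2}$$
*Then w.h.p. at least one of $n^k$ independent, uniformly random completions has demand $\mathbf n$.*

The proof rests on three estimates. For $z\in\mathbb R^k$, let $\Gamma_i(z)$ be the probability that coordinate $i$ of $z+G$ is the largest, where $G\sim\mathcal N(0,I_k)$. Call two completions $B,B'$ *spread* if all $|B_i\cap B'_j|$ lie within $3\sqrt\ell\ln\ell$ of $\ell/k$. By Hoeffding's inequality for sampling without replacement, a random pair is spread with probability $1-e^{-\Omega(\ln^2\ell)}$.

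**Lemma 3.** *Let $z=(y_a+\mu\mathbf s)/(\sigma\sqrt\ell)$ and $\zeta=\exp(-(\ln\ell)^{3/2})$. Uniformly in $y_a$,*
$$p_{ai}=(1+O(\ell^{-1/3}))\,\Gamma_i(z)+O(\zeta).$$
*For spread $B,B'$, agent $a$ has favorite $i$ under $B$ and $j$ under $B'$ with probability $(1+O(\ell^{-1/3}))\Gamma_i(z)\Gamma_j(z)+O(\zeta)$.*

In the next two lemmas, $X_a\in[k]$ are independent with laws $p_a=(p_{ai})_i$, all $w_i$ are positive, and $P$ is the probability that the counts of $(X_a)$ equal $\mathbf n$.

**Lemma 4.** *If $|e_i|\le w_i$ for all $i<k$, then $P=\Omega\big(\exp(-2\sum_{i<k}e_i^2/w_i)\prod_{i<k}n_i^{-1/2}\big)$.*

**Lemma 5.** *Let $(X_a,X'_a)$ be independent pairs, each with both marginals $p_a$ and maximal correlation at most $\rho<1$. The probability that both $(X_a)$ and $(X'_a)$ have counts $\mathbf n$ is at most*
$$P^2+O\Big(\rho(1-\rho)^{-(k-1)/2}\,P\prod_{i<k}w_i^{-1/2}\Big).$$

*Proof of Lemma 2.* W.h.p. all pairs of sampled completions are spread; fix such a sample. Consider two of its completions, and let $X_a,X'_a$ be agent $a$'s favorites under them.

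Call $i$ *negligible* for $a$ if $p_{ai}<\zeta^{1/3}$. By Lemma 3, $\Pr[X_a=i,X'_a=j]=(1+O(\ell^{-1/3}))p_{ai}p_{aj}$ when neither $i$ nor $j$ is negligible. To handle the other entries, modify $X_a$ and $X'_a$ independently: draw a new sample from $p_a$, and substitute it if either it or the old value is negligible.

This preserves the marginals and changes the pair with probability $O(\zeta^{1/3})=n^{-\omega(1)}$. A modified variable equals a negligible $i$ exactly when its new sample does, so entries involving a negligible index become exactly $p_{ai}p_{aj}$. The modified pair therefore has maximal correlation $O(\ell^{-1/3})$.

Let $Z$ count the sampled completions with demand $\mathbf n$. Lemma 4 gives $P\ge n^{-o(1)}\prod_{i<k}n_i^{-1/2}$. By Lemma 5 and (2),
$$\frac{\operatorname{Var}Z}{(\mathbb EZ)^2}\le\frac1{n^kP}+O\Big(\frac{\ell^{-1/3}}{P}\prod_{i<k}w_i^{-1/2}\Big)+\frac{n^{-\omega(1)}}{P^2}\le o(1)+n^{-1/9+1/20+o(1)}.$$
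Chebyshev's inequality finishes the proof. ∎

### 3.2 Existence via Popular Goods

An agent *likes* a good if her utility for it exceeds $Q(1/2)$. Choose $\nu$ such that $\Pr[\mathrm{Bin}(n,1/2)\ge\nu]\in[\frac1{3k},\frac1{2k}]$. A good is *popular* if at least $\nu$ agents like it, and *unpopular* otherwise.

Given one of these labels, a single agent's utility is distributed as $Q((b+V)/2)$. Here $V$ is uniform on $(0,1)$, and $b$ is an independent Bernoulli variable with mean $\theta^+$ for a popular good and $\theta^-$ for an unpopular one. Since $\nu-n/2=\Theta(\sqrt n)$ and $\mathbb E|\mathrm{Bin}(n,1/2)-n/2|=O(\sqrt n)$, we have
$$\theta^-<\tfrac12<\theta^+,\qquad\eta:=\theta^+-\theta^-=\Theta(n^{-1/2}).$$

Define constants $a_0=0$, $a_{h+1}=3(5a_h+10)/\Delta$, and $K=4k(a_k+1)$. Let $R=\lceil K/\eta\rceil=\Theta(\sqrt n)$. We label the first $kR$ goods and leave the other $k\ell:=m-kR$ goods fresh. Choosing $C$ large makes $R/m$ as small as we wish.

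W.h.p., the number $T$ of popular labeled goods lies in $[R/4,R]$. From now on, we condition on labels with this property.

A *plan* $(\mathbf t,\mathbf s)$ gives bundle $i$ exactly $t_i$ popular goods, $R-t_i$ unpopular goods, and $s_i$ fresh goods. Labeled goods of each kind are handed out in order of index.

**Lemma 6.** *There is a plan, depending only on $T$ and not on the utilities, such that $|s_i-\ell|=O(\sqrt{m\ln n})$ and each agent has favorite $i$ with probability $(1+O(n^{-1/2}))q_i$ for every $i$.*

**Lemma 7.** *For this plan, w.h.p. the utilities of the labeled goods satisfy (2).*

*Proof of Theorem 1.* The algorithm labels the goods and goes through all plans, of which there are at most $(m+1)^{2k}$. For each plan, it draws $n^k$ random completions. If one has demand $\mathbf n$, it assigns every agent to her favorite bundle and stops.

Since $m\ge\sqrt n$, we have $\sqrt{m\ln n}=o(\sqrt\ell\ln\ell)$. Lemmas 2 and 7 therefore show that the plan of Lemma 6 succeeds w.h.p. ∎

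To prove Lemma 6, we quantify the effect of popular goods. For real $t\in[0,R]$, let $W(t)$ be a sum of $R$ independent utilities $Q((b+V)/2)$. The mean of $b$ is $\theta^+$ for $\lfloor t\rfloor$ of them, $\theta^-+\eta(t-\lfloor t\rfloor)$ for the next one, and $\theta^-$ for the rest.

**Lemma 8.** *Each of the inequalities $W(t)-W(0)\ge\Delta\eta t/3-2$ and $W(t)-W(0)\le5\eta t+6$ holds with probability $1-e^{-\Omega(\sqrt n)}$ under a suitable coupling.*

*Proof of Lemma 6.* We use the following fact twice. If $\varphi$ is a continuous $\mathbb R^k$-valued map on a simplex $\{x\ge0:\sum_ix_i=S\}$, then some $x$ satisfies $\varphi_i(x)=\min_j\varphi_j(x)$ whenever $x_i>0$. To see this, apply Brouwer's theorem to the nearest-point projection of $x-\varphi(x)$ onto the simplex.

**Part (i): Choosing $\mathbf s$.** For real $x\ge0$ with sum $k\ell$, let the value of bundle $i$ be the sum of an independent copy of $W(0)$, of $\lfloor x_i\rfloor$ fresh utilities, and of $x_i-\lfloor x_i\rfloor$ times another fresh utility. Let $P_i(x)$ be the probability that bundle $i$ has the largest value. It is continuous because ties have probability zero. As in (1),
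$$P_i(x)\le\exp\big(-2\mu^2(x_j-x_i)^2/(m+2)\big)\quad\text{if }x_j\ge x_i.$$

Apply the fact to $\varphi_i=P_i-q_i$. These coordinates sum to zero, so their minimum is at most zero. If some $x_i=0$, then $P_i\le e^{-\Omega(m)}<q_i$. All coordinates of $\varphi$ would then be non-positive and one would be negative, which is impossible. Hence all $x_i$ are positive, and $P_i(x)=q_i$ for all $i$.

Since $q_i\ge1/n$, the displayed bound gives $|x_i-\ell|=O(\sqrt{m\ln n})$. Round each coordinate up or down to obtain an integer vector $\mathbf s$ with the same sum. This changes each bundle's value by at most $1$.

**Part (ii): Choosing $\mathbf t$.** For real $\mathbf t\ge0$ with sum $T$, let bundle $i$ consist of a copy of $W(t_i)$ and $s_i$ fresh utilities. Let $\varphi_i(\mathbf t)$ be its probability of being the favorite, minus $q_i$. Take $\mathbf t$ as in the fact, and put $\lambda=\min_j\varphi_j(\mathbf t)$.

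The largest $\eta t_i$ is at least $K/(4k)>a_k$. Hence one of the $k$ intervals $(a_h,a_{h+1}]$, $0\le h<k$, contains no $\eta t_i$. Let $I=\{i:\eta t_i>a_{h+1}\}$, which is non-empty.

Couple the bundles with those at the point $x$ of Part (i), using Lemma 8. Except with probability $e^{-\Omega(\sqrt n)}$, every bundle in $I$ gains at least $\Delta a_{h+1}/3-3=5a_h+7$, and every other bundle gains at most $5a_h+7$. A favorite that was in $I$ then stays in $I$, so
$$|I|\lambda=\sum_{i\in I}\varphi_i(\mathbf t)\ge-e^{-\Omega(\sqrt n)}.$$
The $\varphi_i$ sum to zero, so all of them are $e^{-\Omega(\sqrt n)}$ in absolute value.

Finally, round $\mathbf t$ while preserving its sum. This changes one Bernoulli mean per bundle by at most $\eta$, and therefore changes every probability by a factor $1+O(\eta)$. ∎

*Proof of Lemma 7.* Given the labels, the law of a *single* agent's utilities has density $(1+O(\eta))^{kR}=\Theta(1)$ with respect to the original product law. We may thus compute single-agent expectations of non-negative quantities under the product law, losing only a constant factor. In particular, under the product law, bundle $i$ is the favorite with probability $\Theta(q_i)$.

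**Part (i): Bounding conditional probabilities.** Consider one agent under the product law. Reveal $R'\in\{R,2R\}$ goods in each bundle, including the labeled ones. Let $h_i$ be the conditional probability that her favorite is $i$. Let $v\in\mathbb R^k$ list the centered revealed values, divided by $\sigma\sqrt{\ell+R-R'}$.

The coordinates of $v$ are independent and sub-Gaussian with variance proxy $O(R/m)$. For large $C$, this gives
$$\mathbb E\,e^{100k\|v\|^2}\le2.\tag{3}$$

Lemma 3 approximates $h_i$ by $\Gamma_i(z_0+v)$ for a deterministic $z_0$. Writing a Gaussian shift as a change of density and applying Hölder's inequality gives $\Gamma_i(z)\le\Gamma_i(z')^{3/4}e^{3\|z-z'\|^2/2}$. Hence
$$\Gamma_i(z_0+v)\le\Gamma_i(z_0+v')^{3/4}\,e^{3\|v\|^2+3\|v'\|^2}.$$
We average this over an independent copy $v'$ of $v$, using Hölder's inequality, (3), and $\mathbb Eh_i=\Theta(q_i)$. We do the same with $v$ and $v'$ exchanged for $i=k$, where $q_k\ge1/k$. The results are
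$$h_i=O\big(q_i^{3/4}e^{3\|v\|^2}\big),\qquad h_k=\Omega\big(e^{-4\|v\|^2}\big)\ \text{ if }\|v\|^2\le\ln n.\tag{4}$$
For $R'=R$, the $h_i$ are the probabilities $p_{ai}$.

**Part (ii): Bounding $e_i$.** Given the labels, the columns $(u_a(g))_a$ are independent, and each has density at most $3k$ with respect to $\mathcal D^n$. The variance of a function of one column is therefore at most $3k$ times its variance under $\mathcal D^n$. By the Efron–Stein inequality,
$$\operatorname{Var}(e_i)\le3k\sum_{g\le kR}\sum_a\mathbb EV_{a,g},$$
where $V_{a,g}$ is the variance of $p_{ai}$ when $u_a(g)$ is redrawn from $\mathcal D$.

To bound $\mathbb EV_{a,g}$, pass to the product law, take $R'=2R$, and fix the agent's utilities for the other labeled goods. The function $h_i$ is symmetric in $u_a(g)$ and the $R$ additionally revealed utilities in the same bundle. Its centered conditional expectations given each of these $R+1$ variables are orthogonal projections of $h_i$, and each has variance $V_{a,g}$. So by (3) and (4),
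$$(R+1)\,\mathbb EV_{a,g}=O(\mathbb Eh_i^2)=O(q_i^{3/2}).$$
Thus $\operatorname{Var}(e_i)=O(nq_i^{3/2})$, while Lemma 6 gives $\mathbb Ee_i=O(\sqrt n\,q_i)$. With $\tau=\ln\ln n$, it follows that w.h.p.
$$|e_i|\le\tau\sqrt n\,q_i^{3/4}\le\tau n^{-1/4}n_i.\tag{5}$$

**Part (iii): Bounding $w_i$.** Let $v_a$ be agent $a$'s vector $v$ for $R'=R$. By (3), w.h.p. $\|v_a\|^2\le(\ln n)/(50k)$ for all $a$, and $\sum_ae^{7\|v_a\|^2}\le\tau n$.

The first property and (4) give $p_{ak}=\Omega(n^{-0.08/k})$ for all $a$. Together with (5), this yields the first two conditions of (2). By the second property, (4), and Cauchy–Schwarz,
$$w_i\ge\frac{(\sum_ap_{ai})^2}{\sum_ap_{ai}/p_{ak}}=\Omega\big(nq_i^{5/4}/\tau\big).$$
Hence $e_i^2/w_i=O(\tau^3)$, which gives the third condition. ∎

### 3.3 Non-Existence via Counting

*Proof of Theorem 2.* Let $r=\sqrt{n(km+\ln n)}=o(n)$. By Hoeffding's inequality and a union bound, w.h.p. $\|\mathbf d(A)-n\mathbf p^A\|_\infty\le r$ for all $A$. It suffices to count the vectors $\mathbf n$ within distance $r$ of some $n\mathbf p^A$.

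Fix $\varepsilon>0$. Only an $O(\varepsilon)$ fraction of size vectors have a coordinate below $2\varepsilon n$. For the others, we need $\min_ip_i^A\ge\varepsilon$, so by (1) the bundle sizes of $A$ differ by $O(\sqrt m)$. Since $\mathbf p^A$ depends only on these sizes, it takes $O(m^{(k-1)/2})$ values. These account for $O((r\sqrt m)^{k-1})=o(n^{k-1})$ size vectors. Letting $\varepsilon\to0$ completes the proof. ∎

## 4 Envy-Freeness: Equal Group Sizes

We now assume that $n_1=\dots=n_k=n/k$ and locate the transition more precisely.

### 4.1 Divisible Case

**Theorem 3.** *Let $k\mid m$ and $m^*=\frac{k-1}2\log_k(n\ln n)$. If $m-m^*\to-\infty$, then w.h.p. no envy-free outcome exists. If $m-m^*\to+\infty$, then w.h.p. one exists and is found by a randomized polynomial-time algorithm.*

Reaching this precision requires control of all pairs of balanced allocations, including very similar ones.

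**Lemma 9.** *If $A,A'$ are balanced and are not relabelings of each other, then the maximal correlation of $(i_a^*(A),i_a^*(A'))$ is at most $1-\Omega(m^{-1/2})$.*

*Proof of Theorem 3.* There are $H=\Theta(k^mm^{-(k-1)/2})$ balanced allocations. By Lemma 1(a), each has demand $\mathbf n$ with the same probability $P=\Theta(n^{-(k-1)/2})$. Hence $HP\to0$ in the first case and $HP\to\infty$ in the second.

In the first case, unbalanced allocations contribute at most $k^{m+1}e^{-\Omega(n/m)}=o(1)$ by Lemma 1(c). A union bound proves non-existence.

In the second case, sample $n^k$ balanced allocations independently and uniformly, and let $Z$ count those with demand $\mathbf n$. Lemma 5 applies with $w_i=n/k^2$. For a pair with maximal correlation $\rho<1$, it gives
$$\Pr[\mathcal E_A\wedge\mathcal E_{A'}]/P^2\le1+O\big(\rho(1-\rho)^{-(k-1)/2}\big).$$
Fix a small $\gamma>0$ and take $\delta$ from Lemma 1(b). A random pair is of one of three kinds.

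- It consists of relabelings of each other with probability $k!/H$. The ratio above is then $1/P$.
- It satisfies the condition of Lemma 1(b). Then $\rho\le k^2\gamma$, and the ratio is at most $1+O(\gamma)$.
- It is of neither kind, which has probability $e^{-\Omega(m)}$ by Hoeffding's inequality. The ratio is then $m^{O(1)}$ by Lemma 9.

Therefore $\mathbb EZ^2/(\mathbb EZ)^2\le1+O(\gamma)+1/(n^kP)+k!/(HP)+o(1)$. As $\gamma$ is arbitrary, $Z>0$ w.h.p. ∎

### 4.2 Non-Divisible Case

**Theorem 4.** *There is a function $n^*(m)=\Theta(m^2)$ on the integers $m$ not divisible by $k$ such that the following holds for every fixed $\varepsilon>0$. If $n\le(1-\varepsilon)n^*(m)$, then w.h.p. an envy-free outcome exists. If $n\ge(1+\varepsilon)n^*(m)$, then w.h.p. none exists.*

For two groups, we can identify the threshold. Let $G_m$ be the centered Gaussian process on $\{\pm1\}^m$ with covariance $\frac2\pi\arcsin(\langle x,x'\rangle/m)$, and define
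$$E_*=\lim_{m\to\infty}m^{-1/2}\,\mathbb E\max_xG_m(x).$$
Appendix B deduces from the Parisi formula that this limit exists and lies in $[2/\pi,\sqrt{2\ln2}]$.

**Theorem 5.** *Let $k=2$, let $m$ be odd, and put $c_*=\sqrt{2/\pi}\,\mu/(\sigma E_*)$. For every fixed $\varepsilon>0$, w.h.p. an envy-free outcome exists if $m\ge(c_*+\varepsilon)\sqrt n$, and w.h.p. none exists if $m\le(c_*-\varepsilon)\sqrt n$.*

The critical range is $m=\Theta(\sqrt n)$, where the natural scale of the demand is $\Lambda:=\sqrt{nm}=\Theta(n/\sqrt m)$. Our main lemma turns approximate solutions into exact ones, at the price of slightly fewer agents.

**Lemma 10.** *Let $m=\Theta(\sqrt n)$ and $k\nmid m$. Suppose that, with probability $\Omega(1)$, some allocation satisfies $\|\mathbf d(A)-\frac nk\mathbf 1\|=o(\Lambda)$. Fix $\varepsilon>0$, and let $n'\in[\varepsilon n,(1-\varepsilon)n]$ be divisible by $k$. Then w.h.p. an instance with $n'$ agents and $m$ goods has an envy-free outcome.*

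*Proof of Theorem 4.* Let $n^*(m)$ be the largest multiple of $k$ for which the existence probability is at least $1/2$, or $k$ if there is none. Theorem 1 and Lemma 1(c) show that $n^*(m)=\Theta(m^2)$.

Existence for $n\le(1-\varepsilon)n^*$ follows from Theorem 1 when $n\le(m/C)^2$, and otherwise from Lemma 10 applied to $n^*$ agents.

Now suppose that the existence probability is $\Omega(1)$ along a sequence with $n\ge(1+\varepsilon)n^*$. Then $m=\Theta(\sqrt n)$ by Lemma 1(c). Lemma 10 gives existence w.h.p. for $n^*+k$ agents, contradicting the definition of $n^*$. ∎

We need two more tools. The *distance* between two allocations is the fraction of goods on which they differ.

**Lemma 11.** *Let all bundles of $A$ and $A'$ have size $m/k+o(\sqrt m)$, where $m\to\infty$.*

- *(a) If their distance tends to $0$, then $\Pr[i_a^*(A)\ne i_a^*(A')]\to0$.*
- *(b) If $A$ has distance $\Omega(1)$ from every relabeling of $A'$, then $\mathbb E(\phi_{i_a^*(A)}-\phi_{i_a^*(A')})^2=\Omega(1)$, uniformly over unit vectors $\phi\perp\mathbf 1$.*

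**Lemma 12.** *Let $g_1,\dots,g_b$ be i.i.d. centered random functions from a finite set $\mathcal X$ to $[-2,2]$. Let $G$ be a centered Gaussian process on $\mathcal X$ with variances at most $4$, whose covariances are within $\gamma$ of those of $g_1$. For $0<\beta\le\sqrt b$,*
$$\Big|\mathbb E\max_x\frac1{\sqrt b}\sum_ag_a(x)-\mathbb E\max_xG(x)\Big|\le\frac{\ln|\mathcal X|}\beta+\beta\gamma+O\Big(\frac{\beta^2}{\sqrt b}\Big).$$

We also use the following consequence of Bernstein's inequality in the critical range.

**(U)** Consider $e^{O(m)}$ prescribed sums, each with at most $n$ independent, bounded, centered terms of variance at most $v$. W.h.p., all of them are $O(\sqrt v\,\Lambda)+o(\Lambda)$.

*Proof of Lemma 10.* By McDiarmid's inequality, $\min_A\|\mathbf d(A)-\frac nk\mathbf 1\|$ has fluctuations $O(\sqrt n)$. It is therefore $o(\Lambda)$ w.h.p. By (U), a minimizer w.h.p. satisfies $\|\mathbf p^A-\frac1k\mathbf 1\|\le C_0/\sqrt m$ for a constant $C_0$. Call allocations with this property *regular*. By (1) and the central limit theorem, their bundles have size $m/k+o(\sqrt m)$.

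Reserve a fixed set $F$ of $k\ell$ goods, where $\ell=\lfloor m/\ln\ln n\rfloor$. For each regular $A$, fix an allocation $A^\#$ that has the same bundle sizes, has $\ell$ goods of $F$ in each bundle, and differs from $A$ on $O(\ell)$ goods. Let $f_a(A)\in\mathbb R^k$ be the conditional law of $i_a^*(A^\#)$ given the utilities outside $F$. Its mean is $\mathbf p^A$.

Passing to $A^\#$ and redrawing the utilities in $F$ changes each bundle's value by a centered amount of variance $o(m)$. By the central limit theorem, the favorite changes with probability $o(1)$. Thus
$$\mathbb E\|f_a(A)-\mathbf 1_{i_a^*(A)}\|^2=o(1),\tag{6}$$
where $\mathbf 1_i$ is the $i$-th unit vector.

Let $\kappa\in(0,\frac12)$ be a constant to be chosen later. Put $J=\lceil\sqrt m\rceil$ and $b=\lfloor\kappa n'/J\rfloor$. Split the $n'$ agents into $J$ batches of size $b$ and $n_0=n'-Jb$ *initial* agents.

**Part (i): Finding many approximate solutions.** Add $n-n_0\ge\varepsilon n$ independent auxiliary agents to the initial ones. Let $\hat A$ be the minimizer for these $n$ agents, with ties broken by a fixed order on allocations. The agents' favorites under $\hat A$ are exchangeable. So w.h.p. the demands of the initial agents and of the auxiliary agents are each within $o(\Lambda)$ of an equal split.

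By (6) and (U), for a suitable deterministic $r=o(\Lambda)$, w.h.p. $\hat A$ belongs to
$$\mathcal G=\Big\{A\text{ regular}:\Big\|\sum_{a\text{ initial}}f_a(A)-\tfrac{n_0}k\mathbf 1\Big\|\le r\Big\}.$$
This set depends only on the initial agents' utilities outside $F$. Let $\mathcal F\subseteq\mathcal G$ be maximal such that each member has distance at least $\delta$ from all relabelings of the other members. We claim that w.h.p. $|\mathcal F|>e^{hm}$, for small constants $h,\delta>0$ independent of $\kappa$.

Let $Y(A)$ be the auxiliary agents' demand minus $(n-n_0)\mathbf p^A$. By Lemma 1(c), w.h.p.
$$\|Y(\hat A)\|\ge\varepsilon n\cdot\Omega(m^{-1/2})-o(\Lambda)=\Omega(\Lambda).$$
By maximality, $\hat A$ is within distance $\delta$ of a relabeling $A^\circ$ of a member of $\mathcal F$. By Lemma 11(a) and (U), $\|Y(\hat A)-Y(A^\circ)\|/\Lambda$ is arbitrarily small when $\delta$ is small.

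The family $\mathcal F$ is independent of the auxiliary agents. If $|\mathcal F|\le e^{hm}$, Hoeffding's inequality and a union bound therefore give $\|Y(A^\circ)\|=O(\sqrt h\,\Lambda)$ w.h.p. These estimates are incompatible for small $h$ and $\delta$, which proves the claim.

**Part (ii): Reducing the error.** We reveal the batches' utilities outside $F$ one batch at a time. For $A\in\mathcal F$, track the error
$$z(A)=\sum_{a\text{ revealed}}f_a(A)+\sum_{a\text{ unrevealed}}\mathbf p^A-\tfrac{n'}k\mathbf 1.$$
Initially $\|z(A)\|=O(\kappa\Lambda)$, with a constant independent of $\kappa$. At the start and after each batch, keep a largest subfamily whose errors lie in a common unit cube. This loses a factor $n^{O(1)}$ in size. Let $z$ denote the error of one retained member.

Put $L=hm/(4J)$. For the next batch, let $\phi=-z/\|z\|$, or any unit vector orthogonal to $\mathbf 1$ if $z=0$. Let $v(A)$ be the sum of $f_a(A)-\mathbf p^A$ over the batch. Divide the current family into blocks of size $\lceil e^L\rceil$, discarding any remainder.

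By Lemma 11(b) and (6), the variable $\langle\phi,f_a(A)-f_a(A')\rangle$ has variance $\Omega(1)$ for distinct members $A,A'$. Sudakov's minoration and Lemma 12, with $\gamma=0$ and $\beta=L^{3/4}$, show that the maximum of $\langle\phi,v(A)\rangle$ over a block has expectation $\Omega(\sqrt{bL})$.

By the inequalities of McDiarmid and Hoeffding, except with probability $e^{-\Omega(L)}$, a given block contains a member with
$$\langle\phi,v(A)\rangle\ge c_1\sqrt{bL},\qquad\|v(A)\|\le C_1\sqrt{bL}.\tag{7}$$
The constants $c_1,C_1>0$ do not depend on $\kappa$. By Markov's inequality, at least half of the blocks contain such a member, again except with probability $e^{-\Omega(L)}$. We keep only the members satisfying (7).

W.h.p. all $J$ rounds succeed. Each loses a factor of at most $e^{2L}$, so the family always has at least $e^{hm/3}$ members.

By (7), a round decreases $\|z\|$ by $\Omega(\sqrt{bL})$ whenever $\|z\|$ exceeds a sufficiently large constant times $\sqrt{bL}$. Otherwise it leaves $\|z\|=O(\sqrt{bL})$. The total available decrease is $\Omega(J\sqrt{bL})=\Omega(\sqrt\kappa\,\Lambda)$, which exceeds the initial error for small $\kappa$. We end with a regular $A$ such that
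$$\|z(A)\|=O(\sqrt{bL})=O(\sqrt n).$$

**Part (iii): Completing the allocation.** The choice of $A$ used no utilities in $F$, so these goods are fresh. We apply Lemma 2 to the restriction of $A^\#$ to the other goods. Here $p_a=f_a(A)$ and $e_i=O(\sqrt n)$.

For any fixed regular $A$, the Berry–Esseen theorem shows that an agent's $k$ partial bundle values lie within $\sqrt\ell$ of each other with probability $\Omega((\ln\ln n)^{-k/2})$. In that event, all her $p_{ai}$ are $\Omega(1)$. By (U), w.h.p. $w_i=\Omega(n(\ln\ln n)^{-k/2})$ for all regular $A$ simultaneously. Thus (2) holds, and Lemma 2 yields an envy-free outcome. ∎

*Proof of Theorem 5.* By Theorem 1 and Lemma 1(c), we may assume $m=\Theta(\sqrt n)$. Let $\mathcal X=\{x\in\{\pm1\}^m:\sum_gx_g=-1\}$, where $x_g=1$ places $g$ in the smaller bundle. Put
$$S(x)=\sum_a\operatorname{sign}\langle u_a,x\rangle.$$
The corresponding allocation has demand $\mathbf n$ exactly when $S(x)=0$.

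The variable $\langle u_a,x\rangle$ is a sum of $(m-1)/2$ i.i.d. symmetric non-atomic differences, minus one further utility. Esseen's expansion with $\kappa_3=0$ gives
$$\mathbb ES(x)=-(1+o(1))\sqrt{2/\pi}\;\frac{\mu n}{\sigma\sqrt m}.$$

Standard Gaussians with correlation $\rho$ have signs with covariance $\frac2\pi\arcsin\rho$. By the bivariate central limit theorem, the covariances of $\operatorname{sign}\langle u_a,x\rangle$ are therefore uniformly within $o(1)$ of those of $G_m$.

Restricting $G_m$ to $\mathcal X$ changes its expected maximum by $o(\sqrt m)$. Indeed, its maximizer on the cube is uniformly distributed by symmetry, so it is w.h.p. within $m^{2/3}$ coordinate changes of $\mathcal X$. Increments over such distances have variance $o(1)$, so the largest of these at most $4^m$ increments has expectation $o(\sqrt m)$. The exceptional event contributes $o(\sqrt m)$ by Cauchy–Schwarz.

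Apply Lemma 12 with $\beta/\sqrt m\to\infty$ sufficiently slowly, followed by McDiarmid's inequality. W.h.p.,
$$\max_{x\in\mathcal X}S(x)=\Big(E_*-\sqrt{2/\pi}\;\frac{\mu\sqrt n}{\sigma m}+o(1)\Big)\Lambda.\tag{8}$$

If $m\le(c_*-\varepsilon)\sqrt n$, then (8) is negative. Every allocation has a bundle with at most $(m-1)/2$ goods, and moving goods into this bundle cannot reduce its demand. Its demand is thus below $n/2$, so no envy-free outcome exists.

If $m\ge(c_*+\varepsilon)\sqrt n$, consider instead an even number $(1+\varepsilon')n+O(1)$ of agents. For small fixed $\varepsilon'>0$, the maximum (8) is positive, whereas a fixed $x$ has $S(x)<0$ w.h.p. Join these two points by a sequence of swaps of two goods. By Lemma 11(a) and (U), each swap changes $S$ by $o(\Lambda)$. Some point on the way therefore has $|S|=o(\Lambda)$, and Lemma 10 gives existence for $n$ agents. ∎

## 5 Conclusion

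For any fixed number of variable groups, order $\sqrt n$ random goods suffice for envy-freeness, and this order is needed for almost all group sizes. For equal groups, the transition is sharp whether or not $k$ divides $m$.

It remains open whether, for $k\ge3$, the ratio $n^*(m)/m^2$ converges along each non-zero residue class modulo $k$. Recent convergence results for non-convex vector spin glasses (Ho 2026; Chen, Ho, and Issa 2026) may help, although our problem asks for a prescribed demand vector rather than a maximum. Other questions are whether efficient algorithms can reach the threshold of Theorem 5, and what happens when $k$ grows with $n$.

## Appendix A: Deferred Proofs from Section 3

### Proof of Lemma 3

The $k^2$ sums $u_a(B_i\cap B'_j)$ are independent. By strong approximation, except with probability $O(\zeta)$, each is within $O(\ln^2\ell)$ of
$$\mu|B_i\cap B'_j|+\sigma|B_i\cap B'_j|^{1/2}Z_{ij},$$
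where the $Z_{ij}$ are independent standard Gaussians. We may also assume that all $|Z_{ij}|\le\ln\ell$, at the same cost.

Put $G_i=k^{-1/2}\sum_jZ_{ij}$ and $G'_j=k^{-1/2}\sum_iZ_{ij}$. After division by $\sigma\sqrt\ell$, the bundle values under $B$ and $B'$ are within $\epsilon=O(\ln^2\ell/\sqrt\ell)$ of $z+G$ and $z+G'$, respectively.

Both $G$ and $G'$ are standard Gaussian vectors, and $\operatorname{Cov}(G_i,G'_j)=1/k$ for all $i,j$. The coordinate differences of $G$ are therefore independent of those of $G'$. Up to $O(\zeta)$, the joint probability lies between the two products
$$\Gamma_i(z\pm2\epsilon\mathbf 1_i)\,\Gamma_j(z\pm2\epsilon\mathbf 1_j),$$
where $\mathbf 1_i$ is the $i$-th unit vector.

Shifting a standard Gaussian by $2\epsilon$ changes its density on $[-\ln\ell,\ln\ell]$ by a factor $1+O(\epsilon\ln\ell)$, and the remaining mass is $O(\zeta)$. This proves the joint estimate. Summing it over $j$ for any spread pair proves the first estimate. ∎

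### Proof of Lemma 4

Let $c_i=e_i/w_i\in[-1,1]$, and define
$$p'_{ai}=p_{ai}(1-c_ip_{ak})\quad(i<k),\qquad p'_{ak}=p_{ak}\Big(1+\sum_{i<k}c_ip_{ai}\Big).$$
Each $p'_a$ is a probability vector, and $\sum_ap'_{ai}=n_i$ for all $i$. Bounding the Kullback–Leibler divergence by the $\chi^2$-divergence and using Jensen's inequality gives
$$D:=\sum_a\mathrm{KL}(p'_a\|p_a)\le2\sum_a\sum_{i<k}c_i^2p_{ai}p_{ak}=2\sum_{i<k}e_i^2/w_i.$$

Let $B$ be the $n\times n$ matrix with $n_i$ copies of the column $(p_{ai}/n_i)_a$ for each $i$. Define $B'$ likewise from $p'$. Then $B'$ is doubly stochastic, and $P=\operatorname{per}B\cdot\prod_in_i^{n_i}/n_i!$.

The weighted AM–GM inequality gives $(Bx)_a\ge\prod_j(B_{aj}x_j/B'_{aj})^{B'_{aj}}$. Hence $\prod_a(Bx)_a\ge e^{-D}\prod_jx_j$. The van der Waerden bound and Stirling's formula yield $P=\Omega\big(e^{-D}\sqrt{n/\prod_in_i}\big)$, which suffices. ∎

### Proof of Lemma 5

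Let $f$ be the indicator that the counts equal $\mathbf n$, with Efron–Stein decomposition $f=\sum_{S\subseteq[n]}f_S$. Taking the singular value decomposition of each pair's joint law gives the standard bound $\mathbb E[f(X)f(X')]\le\sum_S\rho^{|S|}\|f_S\|_2^2$ (see Mossel 2010). With $r=(1+\rho)/2$, this is at most
$$P^2+2\rho\sum_Sr^{|S|}\|f_S\|_2^2=P^2+2\rho\,\mathbb E[f(X)f(X'')].$$
Here $X''$ is obtained by redrawing each $X_a$ independently with probability $1-r$.

For $\theta\in[-\pi,\pi]^{k-1}$ and $\theta_k=0$, let $\chi_a(\theta)=\mathbb E\exp(\sqrt{-1}\,\theta_{X_a})$. Given $X$ and the redrawn set $U$, Fourier inversion bounds the probability of $f(X'')=1$ by $\int\prod_{a\in U}|\chi_a|\,d\theta$. Moreover,
$$1-|\chi_a|\ge\tfrac12(1-|\chi_a|^2)\ge\sum_{i<k}p_{ai}p_{ak}(1-\cos\theta_i).$$
Averaging over $U$ gives
$$\mathbb E[f(X)f(X'')]\le P\int\exp\Big(-(1-r)\sum_{i<k}w_i(1-\cos\theta_i)\Big)d\theta.$$
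Since $1-\cos\theta_i\ge2\theta_i^2/\pi^2$, the integral is $O\big((1-\rho)^{-(k-1)/2}\prod_{i<k}w_i^{-1/2}\big)$. ∎

### Proof of Lemma 8

Let $r\ge1/\eta$ be an integer and $J^\pm\sim\mathrm{Bin}(r,\theta^\pm)$. For integers $0\le h\le r/10$ and $j\in[r/4,3r/4]$, consider the ratio $\Pr[J^+=j+h]/\Pr[J^-=j]$. When $j$ increases by one, its logarithm changes by
$$\ln\frac{\theta^+(1-\theta^-)}{\theta^-(1-\theta^+)}-\ln\Big(1+\frac h{j+1}\Big)-\ln\Big(1+\frac h{r-j-h}\Big).$$
For large $n$, the first term lies in $[4\eta,5\eta)$. The total subtracted lies in $[h/r,11h/r]$. The ratio is thus increasing for $h=\lfloor\eta r/3\rfloor$ and decreasing for $h=\lceil5\eta r\rceil$.

A monotone likelihood ratio implies stochastic ordering of $J^+-h$ and $J^-$, each conditioned to lie in $[r/4,3r/4]$. Both lie there with probability $1-e^{-\Omega(r)}$. Up to this error, we can couple so that $J^+-J^-\ge\lfloor\eta r/3\rfloor$, or so that $J^+-J^-\le\lceil5\eta r\rceil$.

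Given that $J$ of the $r$ goods are liked, their total value is distributed as $\sum_{g\le r}Q((\mathbf 1[g\le J]+V_g)/2)$. Each unit increase in $J$ raises this sum by an amount in $[\Delta,1]$.

Finally, $W(t)$ is stochastically increasing in $t$. For the upper bound, take $r=\max\{\lceil t\rceil,\lceil1/\eta\rceil\}$. For the lower bound, take $r=\lfloor t\rfloor$ if this is at least $1/\eta$; otherwise monotonicity suffices. ∎

## Appendix B: Deferred Proofs from Section 4

### Proof of Lemma 9

Some bundle of $A'$ contains goods $g,g'$ from different bundles of $A$, say $g\in A_1$ and $g'\in A_2$. Let $X,X'$ be an agent's favorites under $A,A'$. Let $X^\circ$ be her favorite under $A$ after exchanging the utilities of $g$ and $g'$. The pairs $(X,X')$ and $(X^\circ,X')$ have the same law. For $f,f'$ with mean zero and variance one, it follows that
$$8\big(1-\mathbb E[f(X)f'(X')]\big)\ge\mathbb E(f(X)-f(X^\circ))^2\ge\min_{j\ne1}\Pr[X=1,X^\circ=j].$$
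The last step uses $\sum_j(f(1)-f(j))^2\ge1$.

Fix $j\ne1$, and write $V_i=u_a(A_i)$. By the central limit theorem, the following hold together with probability $\Omega(1)$:

- $u_a(g)-u_a(g')\ge\Delta$;
- $|V_j-\mu m/k|\le\sqrt m$;
- $V_i<V_j-1$ for all $i\notin\{1,j\}$.

These events do not involve $A_1\setminus\{g\}$. Given all other utilities, Esseen's expansion shows that $V_1\in(V_j,V_j+\Delta)$ with probability $\Omega(m^{-1/2})$. In that case, $X=1$ and $X^\circ=j$. ∎

### Proof of Lemma 11

Pass to a subsequence on which the matrix $(\frac km|A_i\cap A'_j|)_{i,j}$ converges to a doubly stochastic matrix $M$, and on which $\phi$ converges. The pair of favorites converges in law to $(\arg\max G,\arg\max G')$, where $G,G'$ are standard Gaussian vectors with cross-covariance $M$. In (a), we have $M=I$, and the claim follows.

In (b), $M$ is not a permutation matrix, so $I-MM^\top\ne0$. This matrix is the conditional covariance of $G$ given $G'$, and it annihilates $\mathbf 1$. We can therefore write $G=G^\circ+Zv$, where $v$ is a non-constant vector and $Z$ is a standard Gaussian independent of $(G^\circ,G')$.

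Suppose that $\phi_{\arg\max G}=\phi_{\arg\max G'}$ almost surely. Then redrawing $Z$ almost surely leaves $\phi_{\arg\max G}$ unchanged. As $v$ and $\phi$ are non-constant, there are $i,j$ with $v_i=\max_lv_l>v_j$ and $\phi_i\ne\phi_j$. With positive probability, $G_j$ and $G_i$ are the largest and second largest coordinates, and the redrawn $Z$ is large enough to make coordinate $i$ the largest. This is a contradiction. ∎

### Proof of Lemma 12

For $z\in\mathbb R^{\mathcal X}$, the quantity $\beta^{-1}\ln\sum_xe^{\beta z(x)}$ exceeds $\max_xz(x)$ by an amount in $[0,\beta^{-1}\ln|\mathcal X|]$. We replace $g_1,\dots,g_b$ one at a time by independent copies of $G$.

At each step, let $\langle\cdot\rangle$ denote averaging under the probability measure on $\mathcal X$ proportional to the exponential weight of the other summands. For the current summand $g$, put $\psi(\lambda)=\ln\langle e^{\lambda g}\rangle$. For $0\le\lambda\le1$,
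$$|\psi'''(\lambda)|\le8\langle|g|^3e^{|g|}\rangle\langle e^{|g|}\rangle.$$
The right-hand side has expectation $O(1)$, because $g$ is independent of the measure and is either bounded or Gaussian with bounded variances. Hence
$$\mathbb E\psi(\lambda)=\tfrac{\lambda^2}2\,\mathbb E\big[\langle g^2\rangle-\langle g\rangle^2\big]+O(\lambda^3).$$
With $\lambda=\beta/\sqrt b$, each replacement changes the expected logarithm by at most $\lambda^2\gamma+O(\lambda^3)$. Summing over the $b$ steps and dividing by $\beta$ proves the lemma. ∎

### Existence of $E_*$

The function $\frac2\pi\arcsin\rho$ has non-negative Taylor coefficients with sum $1$. Thus $G_m$ is a sum of independent Gaussian processes, one for each monomial.

Let $\tilde G_m$ be the sum of the processes up to a fixed degree. Panchenko (2014, Theorem 1) proved that $m^{-1}\mathbb E\ln\sum_xe^{\beta\sqrt m\,\tilde G_m(x)}$ converges for every $\beta>0$, with limit given by the Parisi formula. After division by $\beta$, this quantity is within $(\ln2)/\beta$ of $m^{-1/2}\mathbb E\max\tilde G_m$, so the latter converges too.

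If the omitted coefficients sum to $t$, truncation changes $m^{-1/2}\mathbb E\max G_m$ by at most $\sqrt{2t\ln2}$. Letting the degree grow shows that $E_*$ exists. The linear term alone gives $E_*\ge2/\pi$, and the usual bound on the maximum of $2^m$ standard Gaussians gives $E_*\le\sqrt{2\ln2}$. ∎
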